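# Polyominoes of Kőnig type and the height conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dinu and Navarra proved that closed path polyominoes are of Kőnig type. They also conjectured that the height of a polyomino ideal always equals the number of cells. We decide the Kőnig property for all thin polyominoes with at most one hole, and for all thin pinch-free polyominoes with any number of holes. We prove the height conjecture for both classes and disprove it in general. We also construct polyominoes of Kőnig type with arbitrarily many holes.

## 1. Introduction

Let $P$ be a polyomino with $n$ cells, $h$ holes and vertex set $V$, and let $K$ be any field. An *inner rectangle* is a rectangle made of cells of $P$. If its two pairs of opposite corners are $\{u,v\}$ and $\{u',v'\}$, its *inner minor* is $x_ux_v-x_{u'}x_{v'}$. The inner minors generate Qureshi's polyomino ideal $I_P\subset K[x_v:v\in V]$ [Q].

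Following [HHM1], $P$ is *of Kőnig type* if some $\operatorname{ht}I_P$ members of a minimal homogeneous generating set of $I_P$ have initial monomials forming a regular sequence, for some monomial order.

We call $P$ *thin* if it contains no $2\times2$ square. A *pinch* is a vertex lying in exactly two cells of $P$, where these two cells share no edge. Two cells are *neighbours* if they share an edge. This defines the *adjacency graph* of $P$.

### Previous results

Herzog and Hibi [HH] asked for a classification of the polyominoes of Kőnig type. The property is known for the following classes.

- Simple thin polyominoes [HH]. The proof was completed by Koley, Kotal and Veer [KKV].
- Closed paths. This is the main theorem of Dinu and Navarra [DN1]. Closed paths are thin and pinch-free, and their adjacency graph is a cycle.
- Weakly closed paths [KKV], where an outline by Navarra is also credited. These are thin paths with one hole and one pinch.

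Parallelogram polyominoes are decided by the classification of distributive lattices of Kőnig type in [HH]. Dinu and Navarra gave a thin example with $|V|<2n$ that is not of Kőnig type. They asked whether there are classes of Kőnig type with more than one hole [DN1, Section 4].

One always has $\operatorname{ht}I_P\le n$, with equality if $I_P$ is unmixed [HHM2]. Equality is known, for example, for simple polyominoes (see [NQ]), for closed paths, grids and frames (see [DN1]), and for the classes with quadratic Gröbner bases treated in [WG]. It was conjectured in general in [DN1, Conjecture 3.7], and the conjecture is restated in the 2026 paper [DN2].

### New results

Suppose $P$ is thin and pinch-free with one hole. By (1) below, its adjacency graph has a unique cycle $Q$. We use the following terms.

- A cell of $Q$ is a *turn* if $Q$ changes direction there, and *straight* otherwise.
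- A straight cell is *branched* if it has a neighbour in $P\setminus Q$, and *plain* otherwise.
- A *side* is the segment of $Q$ from one turn to the next, both included. It is a *U-side* if its turns are both left turns or both right turns.
- A side is *stiff* if it has no plain cell.
- A turn is *tight* if both of its neighbours in $Q$ are branched straight cells.

A *pointing* chooses one of the two turns of each U-side $X$. We say that $X$ points *across* that turn, *at* the other side containing it. A pointing is *good* if:

**(a)** no two sides point at each other across a tight turn;

**(b)** no side points at a stiff side which itself points across a tight turn;

**(c)** no stiff side, and no union of two consecutive stiff sides, is pointed at across both of its end turns.

**Theorem A.** *Let $P$ be a thin polyomino.*

1. *If $h=0$, or if $h=1$ and $P$ has a pinch, then $\operatorname{ht}I_P=n$ and $P$ is of Kőnig type.*
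2. *If $h=1$ and $P$ is pinch-free, then $P$ is of Kőnig type if and only if it has a good pointing.*
3. *If $h\ge2$ and $P$ is pinch-free, then $P$ is not of Kőnig type.*

The case $h=0$ is the known result quoted above.

If every U-side has a plain cell, then letting all U-sides point clockwise is good. So a closed path with arbitrary trees attached, if it remains thin and pinch-free, is of Kőnig type as long as each U-side keeps one plain cell. The theorem of Dinu and Navarra is the case with no trees.

Some condition is needed. In the 12-cell polyomino on the left below, all sides are stiff U-sides and all turns are tight, so (b) always fails. It is not of Kőnig type, although $|V|=2n$.

```
                                   . # # # .
                                   # # . # #
. . # . .        . # # # .         # . # # .
. # # # .        # # # . #         # . . . .
# # . # #        # . # # #         # . # # .
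. # # # .        # # . # #         # # . # #
. . # . .        . # # # .         . # # # .

 12 cells         18 cells        G (21 cells)
```

**Theorem B.** *Every thin pinch-free polyomino satisfies $\operatorname{ht}I_P=n$.*

Neither hypothesis can be dropped.

**Theorem C.** *The height conjecture is false.*

1. *The 18-cell polyomino above has $\operatorname{ht}I_P\le16$. For every even $k\ge4$ there is a pinch-free polyomino with $k$ holes and $\operatorname{ht}I_P\le n-k+1$.*
2. *For every $N\ge1$ there is a thin polyomino of Kőnig type with $2N$ holes and $\operatorname{ht}I_P=n-N$.*

*None of these ideals is unmixed, so none of their quotient rings is Cohen–Macaulay.*

Part 2 answers the existence question of Dinu and Navarra. We do not claim a classification of all polyominoes of Kőnig type.

## 2. Preliminaries

### Counting

An edge of $P$ is *interior* if it lies in two cells, and a *boundary* edge otherwise. Let $c$ be the cycle rank of the adjacency graph, $p$ the number of pinches, and $q$ the number of $2\times2$ squares in $P$.

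There are $n-1+c$ interior edges and $2n+2-2c$ boundary edges. The union of the cells has Euler characteristic $1-h$. A vertex lies on no boundary edge if it is the centre of a $2\times2$ square, on four if it is a pinch, and on two otherwise. These facts give

$$|V|=2n+2-h-c,\qquad c=h+q-p. \tag{1}$$

A *block* is a maximal horizontal or vertical row of consecutive cells. Every cell lies in one horizontal and one vertical block, possibly of length one. A block of length $k$ has two *rails*, its long sides, and $k+1$ *rungs*, the unit edges joining the rails. In a thin polyomino, every inner rectangle lies in a block.

### Systems of diagonals

A *diagonal* is a pair $g=\{u,v\}$ of opposite corners of an inner rectangle. If $u',v'$ are the other corners, put

$$\delta(g)=e_u+e_v-e_{u'}-e_{v'}\in\mathbb Q^V .$$

The *vector of a rectangle* is $\delta$ of its SW–NE diagonal. It is the sum of the vectors of its cells. The $n$ cell vectors are linearly independent: in a nontrivial relation, the NE corner of the lexicographically last cell involved could not cancel.

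A *system* is a set $M$ of pairwise disjoint diagonals whose vectors $\delta(g)$ are linearly independent. It *covers* the vertices in its diagonals. We write $\delta(M)=\sum_{g\in M}\delta(g)$.

**Lemma 1.** *Every system has at most $\operatorname{ht}I_P$ members. The polyomino is of Kőnig type if and only if some system attains this bound.*

*Proof.* Given a system $M$, choose $w\in\mathbb Q^V$ with $w\cdot\delta(g)=1$ for all $g\in M$. Add a constant to the coordinates of $w$ to make them positive, and refine this weight to a monomial order. The minors belonging to $M$ then have pairwise coprime initial monomials. Hence $|M|\le\operatorname{ht}I_P$. The inner minors generate $I_P$ minimally, so equality gives the Kőnig property.

Conversely, let $f_1,\dots,f_k$ witness the Kőnig property. They are linear combinations of inner minors, and minors of different rectangles share no monomial. So each $\operatorname{in}(f_j)$ is the initial monomial of an inner minor. This gives $k$ disjoint diagonals whose minors generate an ideal $J$ of height $k$. The zero set of $J$ over $\overline K$ contains a subgroup of the torus whose codimension is the rank of the $k$ vectors. Hence this rank is $k$. ∎

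In particular, the Kőnig property forces $2\operatorname{ht}I_P\le|V|$, a count already used in [HH] and [DN1].

Call $Z\subset V$ *admissible* if, for each inner rectangle, $Z$ meets both diagonals or neither. Let $r(Z)$ be the rank of the vectors of the inner rectangles with no corner in $Z$. The next lemma is the standard stratification of a binomial variety; compare [CNV].

**Lemma 2.** *We have $\operatorname{ht}I_P=\min(|Z|+r(Z))$, the minimum being over admissible sets $Z$. Moreover, $I_P$ has a minimal prime of height $n$.*

*Proof.* Consider the zeros of $I_P$ over $\overline K$ whose vanishing coordinates are exactly those in $Z$. There are none unless $Z$ is admissible. If $Z$ is admissible, they form a subgroup of $(\overline K^{*})^{V\setminus Z}$ of codimension $r(Z)$. For $Z=\emptyset$ this stratum is open in the zero set, and $r(\emptyset)=n$. ∎

### Insertion and contraction

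Name the rails of a block $+$ and $-$, in either order. For a rung $r$ with endpoints $r^+,r^-$, put $\rho(r)=e_{r^+}-e_{r^-}$. Write $r\to s$ for the diagonal $\{r^+,s^-\}$. Then

$$\delta(r\to s)=\rho(r)-\rho(s). \tag{2}$$

A rung is *fresh* for a system $M$ if $M$ covers neither endpoint, and at least one endpoint is not a corner of any rectangle of $M$. Part (i) below is a version of the cell-adding step in [HH] and [KKV].

**Lemma 3.** *Let $M$ be a system.*

*(i) (Insertion.) Let $r\to s$ belong to $M$, and let $s_1,\dots,s_k$ be distinct fresh rungs of the same block. Replacing $r\to s$ by the $k+1$ diagonals $r\to s_1\to\dots\to s_k\to s$ gives a system. Fresh rungs disjoint from the $s_j$ remain fresh.*

*(ii) (Contraction.) Let $E$ be a cell with exactly one neighbour and with two vertices lying in no other cell. Suppose $M$ covers both of these vertices. Then the two diagonals covering them can be replaced by a single diagonal in the block of $E$ and its neighbour, giving a system of $P\setminus\{E\}$. This preserves $\delta(M)$ and the set of other covered vertices.*

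*Proof.* (i) The new diagonals are disjoint from each other and from the rest of $M$. By (2), the new span is the old span together with the vectors $\rho(s_j)-\rho(r)$. By freshness, these raise the dimension by $k$. The only new corners of rectangles are endpoints of the $s_j$.

(ii) The two vertices form an end rung $t$ of the block, and the diagonals covering them have the form $r\to t$ and $t\to s$. Independence gives $r\ne s$. Replace them by $r\to s$, whose vector is their sum. ∎

## 3. Proofs of Theorem B and Theorem A(3)

Let $P$ be thin and pinch-free, and let $Z$ be admissible. By Lemma 2 we must show $|Z|+r(Z)\ge n$.

Colour the vertices in $Z$ black and the others white. An edge or cell is *black* or *white* if all its vertices are. An edge with one endpoint of each colour is *mixed*. Admissibility has two consequences.

- The black vertices of a non-white cell are two adjacent vertices, three vertices, or all four.
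- A block with a white rung has no mixed rung.

A *gap* is a part of a block, of length at least two, whose end rungs are white and whose other rungs are black. Let $\gamma$ be the number of gaps and $n_0$ the number of white cells.

An end cell of a gap is not white. It lies in no other gap, because its perpendicular block has mixed rungs. So the vectors of the gaps and the white cells are independent, and $r(Z)\ge\gamma+n_0$. It remains to prove

$$|Z|+\gamma\ge n-n_0. \tag{3}$$

**Charges.** For an edge $e$ of a cell $E$, let $t_e(E)\in\{0,1,2\}$ be the number of interior edges of $E$ perpendicular to $e$. Give $E$ the charge

$$\operatorname{ch}(E)=\sum_{e\text{ boundary}}\frac{|e\cap Z|}{2}\;+\sum_{e\text{ interior and black}}\frac{t_e(E)-1}{2},$$

where both sums run over edges of $E$.

Every vertex lies on exactly two boundary edges, so the first sums add up to $|Z|$. If $e$ is shared by $E$ and $E'$, thinness gives $t_e(E)+t_e(E')\le2$. So the second sums add up to at most $0$. Therefore $\sum_E\operatorname{ch}(E)\le|Z|$.

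White cells have charge $0$. The other cells fall into three cases.

*Two black vertices.* Let $e$ be the black edge. If $e$ is a boundary edge, the charge is at least $1$. Otherwise it is
$$\frac{2-t_e(E)}2+\frac{t_e(E)-1}2=\frac12,$$
and we call $E$ *poor*.

*Three black vertices.* Pair each of the two black edges with the mixed edge perpendicular to it. If both black edges are interior, each pair contributes exactly $1/2$. If one is a boundary edge, its pair contributes at least $1$ and the other pair at least $0$. So the charge is at least $1$.

*Four black vertices.* If $E$ has $t$ horizontal and $t'$ vertical neighbours, its charge is $4+tt'-\frac32(t+t')$. The values are:

| $\{t,t'\}$ | 0, 0 | 0, 1 | 0, 2 | 1, 1 | 1, 2 | 2, 2 |
|---|---|---|---|---|---|---|
| charge | 4 | 5/2 | 1 | 2 | 3/2 | 2 |

Thus a black cell can give away $1/2$ for each block in which it has exactly one neighbour, and still keep at least $1$.

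**Redistribution.** Give each gap a charge of $1$. From a poor cell, cross its black edge and continue along that block. The block has a white rung, so it has no mixed rung. There are two possibilities.

- We reach a white rung. Then the poor cell is an end cell of a gap, and it takes $1/2$ from that gap.
- All remaining rungs are black. Then the last cell is black and has exactly one neighbour in this block. The poor cell takes $1/2$ from it.

Each gap pays at most twice, and each black cell pays at most once per block. Every non-white cell now has charge at least $1$. This proves (3) and Theorem B. ∎

If $h\ge2$, then (1) gives $|V|=2n+2-2h<2n=2\operatorname{ht}I_P$. This proves Theorem A(3). ∎

## 4. Proofs of Theorem A(1) and Theorem C

**Lemma 4.** *Suppose the adjacency graph of $P$ is a tree. Take the SW–NE diagonal of every horizontal block and the NW–SE diagonal of every vertical block. These are $n+1$ diagonals, and any $n$ of their vectors are independent. Each pinch lies in two of them, and every other vertex lies in exactly one.*

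*Proof.* Each of the $2n+2$ boundary edges is an end rung of exactly one block, so there are $n+1$ blocks. Orient the boundary edges with $P$ on their left. The diagonal chosen for a block consists of the heads of its two end rungs. Since $P$ is thin, a pinch is the head of two boundary edges and every other vertex is the head of one.

In a linear relation among the block vectors, the two blocks through any cell have opposite coefficients. By connectedness, if one coefficient vanishes then all do. ∎

**Proof of Theorem A(1).** By (1), we have $c=0$ and $p\le1$. Delete one diagonal from Lemma 4, choosing one through the pinch if there is a pinch. What remains is a system of size $n$. Apply Lemmas 1 and 2. ∎

From now on in this section, the cell $(x,y)$ is the one with lower left corner $(x,y)$.

**Proof of Theorem C(1).** Let $\pi$ be a permutation of $\{1,\dots,k\}$. From the square $[0,k+2]^2$, remove the four corner cells and the $k$ cells $(j,\pi(j))$. This leaves $n=k^2+3k$ cells.

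No inner rectangle touches two opposite sides of the square, since every row and column has lost a cell. None touches two adjacent sides, since the corner cells are missing. So every inner rectangle has two adjacent corners in $\{1,\dots,k+1\}^2$. The corresponding variables therefore generate an ideal containing $I_P$, and

$$\operatorname{ht}I_P\le(k+1)^2=n-k+1 .$$

The choice $\pi=(2,1,3)$ gives the 18-cell polyomino. For even $k\ge4$, take $\pi=(2,4,\dots,k,1,3,\dots,k-1)$. The removed cells are then pairwise vertex-disjoint. So the result is a pinch-free polyomino with $k$ holes. ∎

**Proof of Theorem C(2).** Place the polyomino $G$ of the introduction in $[0,5]\times[0,7]$. Its adjacency graph is a tree, and its pinches are $(2,2)$ and $(2,5)$.

Let $P$ consist of the copies $G+(0,8j)$ for $0\le j<N$, together with the *bridge* cells $(3,8j+7)$ for $0\le j<N-1$. Then $P$ is thin, $n=22N-1$, $c=0$ and $p=2N$. By (1), $h=2N$.

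*Upper bound.* Colour black the 18 vertices

$$\bigl(\{1,2,3,4\}\times\{1,2,5,6\}\bigr)\cup\{(1,3),(1,4)\}$$

of $G$, and their translates in the other copies. Let $Z$ be the set of black vertices. Each block of $P$ either has an entirely black rail or has no mixed rung, so $Z$ is admissible.

All inner rectangles with four white corners lie in the column $3\le x\le4$. They are unions of the $N-1$ bridges and the $2N$ translates of $[3,4]\times[0,3]$ and $[3,4]\times[4,7]$. By Lemma 2,

$$\operatorname{ht}I_P\le18N+(3N-1)=21N-1 .$$

*A system of this size.* From the 22 diagonals of $G$ in Lemma 4, delete $\{(2,2),(4,3)\}$ and $\{(2,5),(3,4)\}$. This leaves a system of size 20 which covers neither $(4,3)$ nor $(3,4)$. Use it in every copy of $G$, and add the diagonals

$$\{(3,8j+4),\,(4,8j+11)\},\qquad 0\le j<N-1 .$$

All these diagonals are disjoint. Each added rectangle contains a bridge lying in no other chosen rectangle, so the vectors are independent. We have a system of size $21N-1$. By Lemma 1, $P$ is of Kőnig type and $\operatorname{ht}I_P=21N-1=n-N$. ∎

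The last assertion of Theorem C follows because $I_P$ also has a minimal prime of height $n$, by Lemma 2.

## 5. Proof of Theorem A(2)

Let $P$ be thin and pinch-free with one hole. Then $|V|=2n$, and $\operatorname{ht}I_P=n$ by Theorem B. By Lemma 1, we must show that **a system covering every vertex exists if and only if a good pointing exists.**

Formula (1) applied to the cycle $Q$ gives $|V(Q)|\le2|Q|$, with equality only if $Q$ is pinch-free. Build $P$ from $Q$ by adding one neighbouring cell at a time, in any order. Each cell adds at most two vertices. Since $|V|=2n$, the cycle $Q$ is pinch-free and each added cell brings exactly two new vertices.

Every vertex of $Q$ lies in one, two or three consecutive cells of $Q$. In the last case the middle cell is a turn. By thinness, every U-side contains a straight cell.

We use the following notation at a turn $C$. Its sides are $X$ and $Y$, its neighbours in $Q$ are $A\in X$ and $B\in Y$, and its vertices are named as shown.

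```
  | B |
  b---i-----
  | C | A
  o---a-----
```

For $X$, the *near rung* is $\{i,a\}$ and the *far rung* is $\{o,b\}$. The *inner rail* of $X$ at $C$ passes through $i$ and $b$, and the other rail is *outer*. For $Y$, interchange $a$ and $b$. A side has the same inner rail at both of its turns exactly when it is a U-side.

### 5.1. Necessity

Suppose a system covers $V$. Contract the cells outside $Q$ one at a time, using Lemma 3(ii). We obtain a system $M$ of $Q$ that covers $V(Q)$. Its vectors form a basis of the span of the cell vectors of $Q$.

When the last outside neighbour of a branched cell is contracted, the new diagonal is a diagonal of that cell. Later contractions do not affect it. Hence **$M$ contains a diagonal of every branched cell.**

Assign each diagonal of $M$ to one side containing its rectangle. There is a choice only when the rectangle is a single turn. Let $M_X$ be the set assigned to $X$. An *end* of $M_X$ is a vertex covered by $M_X$ such that the other vertex of its rung in $X$ is not covered by $M_X$.

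**Lemma 5.** *Let $X$ be a U-side with turns $C,C'$. Then $M_X$ is a single directed path on rungs of $X$. It has one end in $C$ and one in $C'$, and they lie on different rails.*

*Proof.* By disjointness and (2), $M_X$ is a disjoint union of directed paths, each with one end on each rail. It is nonempty, since some rectangle of $M$ must contain a straight cell of $X$.

The vertices of $X$ outside $C\cup C'$ can be covered only by $M_X$. So all ends lie in $C\cup C'$, and each turn contains at most two of them. If one turn contains exactly one end, then so does the other, and we are done. Otherwise we may assume that $C$ contains two ends. We derive a contradiction.

Let $T$ be $Q$ without the straight cells of $X$. It is a pinch-free path from $C$ to $C'$, and $M'=M\setminus M_X$ is a system of $T$. Contracting along this path down to the single cell $C'$ shows the following.

> $(*)$ Let $F$ be a system of $T$, or of $T\setminus\{C\}$, that covers all vertices outside $C'$. Then either $F$ covers no vertex of $C'$ and $\delta(F)=0$, or $F$ covers exactly a diagonal $f$ of $C'$ and $\delta(F)=\delta(f)$.

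*Case 1: the two ends in $C$ lie on one rail.* Then $C'$ contains two ends on the other rail. Interchanging the turns if necessary, the ends in $C$ are the outer vertices $o,a$. Now $M'$ covers neither $o$ nor $a$, so it is a system of $T\setminus\{C\}$. It covers all vertices of this path outside $C'$, and exactly an edge of $C'$. This contradicts $(*)$.

*Case 2: the two ends in $C$ form a diagonal $g$ of $C$.* Then $C'$ contains either no ends, or two ends forming a diagonal $g'$. By (2), $\delta(M_X)$ equals $\delta(g)$ or $\delta(g)+\delta(g')$, respectively.

This vector is not in the span of $M'$. Interchanging the turns in the second alternative if necessary, we may assume that $\delta(g)$ is not in that span. Then $F=M'\cup\{g\}$ is a system of $T$ covering all vertices outside $C'$.

In the first alternative, $F$ covers a union of rungs of $C'$, so $(*)$ gives $\delta(F)=0$. In the second, $F$ covers the diagonal of $C'$ complementary to $g'$, so $\delta(F)=-\delta(g')$. Either way $\delta(M)=0$, contradicting independence. ∎

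Let each U-side $X$ point across the turn where the end of $M_X$ lies on the inner rail. Then:

> $(\dagger)$ If $X$ points across $C$, the set of vertices of $C$ covered by $M_X$ is $\{i\}$, $\{b\}$, $\{i,b,o\}$ or $\{i,b,a\}$.

We check that this pointing is good.

**(a)** Suppose $X$ points across a tight turn $C$. The diagonal of $B$ belongs to $M_Y$ and covers $i$ or $b$. The diagonal of $A$ belongs to $M_X$ and covers $i$ or $a$. By $(\dagger)$, $M_X$ covers exactly the vertex $i$ of $C$. If $Y$ also pointed across $C$, then $M_Y$ would cover $i$ as well, which is impossible.

**(b)** Suppose a stiff side $X$ points across a tight turn $C'$, and $Y$ points at $X$. By (a), $Y$ points across the other turn $C$ of $X$.

As just shown, $M_X$ covers only the vertex $i$ of $C'$. Starting there, its path runs through the diagonals of the straight cells of $X$ to the vertex $a$ of $C$. It then stops, or continues to the far rung of $C$. So in $C$ it covers $\{a\}$ or $\{a,i,o\}$.

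Since $A$ and $B$ are straight, $M_Y$ covers the rest of $C$, which is $\{i,o,b\}$ or $\{b\}$. Both contradict $(\dagger)$ for $Y$, in which $a$ and $b$ are interchanged.

**(c)** Let $W$ be a stiff side, or a union of two consecutive stiff sides, with $s$ straight cells in total. Suppose U-sides $X_1,X_2$ point at $W$ across its end turns. The cells of $Q$ next to $W$ are straight. So the vertices of $W$ are covered only by diagonals assigned to $X_1$, $X_2$ or a side in $W$.

Let $N$ be the set of vertices of $W$ not on the far rungs at its two ends. Then $|N|=2s+2$ for one side, and $|N|=2s+4$ for two sides. The diagonals of the straight cells cover $2s$ vertices of $N$. By $(\dagger)$, $M_{X_j}$ covers $1+k_j$ vertices of $N$ and $k_j$ vertices of a far rung, with $k_j\in\{0,1\}$.

Put $k=k_1+k_2$. The remaining diagonals in $W$ must cover exactly $4-k$ vertices of the far rungs and $|N|-2s-2-k$ vertices of $N$.

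If $W$ is one side, the last number is $-k$. So $k=0$, and the four far vertices are paired with each other. Then $M$ contains both diagonals of the rectangle $W$, contradicting independence.

If $W$ has two sides, no diagonal joins the two far rungs. So $4-k$ far vertices must be paired with only $2-k$ vertices of $N$, which is impossible. ∎

### 5.2. Sufficiency

Fix a good pointing. Say that $X$ is *extended at $C$* if its block in $P$ continues beyond $C$. Thinness gives two facts.

- **(E1)** If $X$ is extended at $C$, then $B$ is a plain cell.
- **(E2)** If both sides are extended at $C$, the first cell of either extension has no neighbour outside that side's block.

Call a turn *marked* if some side points across it. A side with only two cells is stiff and is not a U-side. So by (c), two marked turns cannot be neighbours, and cannot be the two neighbours of a turn. In particular, marked turns are pairwise vertex-disjoint.

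**Step 1: the cells of $Q$ other than marked turns.** Give each unmarked turn its diagonal $\{i,o\}$. Give the straight cells of each side $X$ parallel diagonals, chosen so that at each turn of $X$ the diagonal of $A$ ends at $i$ if $X$ points across that turn, and at $a$ otherwise. The requirements at the two turns of $X$ are compatible, because they prescribe vertices on opposite rails.

Any two neighbouring cells that have received diagonals use different endpoints of their common edge. It follows that each vertex of $Q$ outside the marked turns is covered exactly once. It also follows that a marked turn $C$ is met only by the diagonals of $A$ and $B$. If $A$ is itself a turn, its diagonal ends at $a$.

**Step 2: the marked turns.** At a marked turn $C$, name the sides so that $X$ points across $C$. There are three types.

- *Type I: $Y$ does not point across $C$, and $B$ is plain or a turn.* Move the end $b$ of the diagonal of $B$ to $o$. Give $C$ the diagonal $\{a,b\}$.
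- *Type II: $Y$ does not point across $C$, and $B$ is branched.* Change nothing.
- *Type III: both sides point across $C$.* By (a) and (E1), we can name the sides so that $A$ is plain and $X$ is not the only side extended at $C$. Move the end $i$ of the diagonal of $A$ to $b$.

The diagonals are now disjoint. They cover all of $V(Q)$ except the far rung $\{o,a\}$ of $Y$ at each turn of type II or III.

Each chosen rectangle consists of the cell to which its diagonal was given, possibly together with adjacent marked turns. A diagonal given to a marked turn is never moved. Hence the vectors are independent, and we have a system.

The uncovered far rungs are fresh. In type II, no chosen rectangle contains $C$, so $o$ is not a corner of any of them. In type III, the only chosen rectangle containing $A$ or $C$ contains both, so $a$ is not a corner of any of them.

**Step 3: free diagonals.** Declare the diagonal given to a plain cell *free for its side*. Declare the diagonal given to a turn $C$ *free for the side $X\ni C$* if

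- ($\alpha$) $X$ is stiff and is pointed at across its other turn, or
- ($\beta$) $X$ is the only side extended at $C$.

By (c) and (E1), no diagonal is free for two sides. If the diagonal of a turn was moved in Step 2, then by ($\alpha$) it is free for the side along which it was moved. So every diagonal free for $X$ joins two rungs of $X$.

**Step 4: the blocks of the sides.** The *tail* of a side at a turn $C$ is the sequence of rungs of its block beyond $C$, listed outwards. If the side plays the role of $Y$ at a turn of type II or III, we put its uncovered far rung at the start of the tail.

The tails are pairwise vertex-disjoint and consist of fresh rungs. We insert each nonempty tail into a diagonal free for its side, using Lemma 3(i). After each insertion we declare the last new diagonal $s_k\to s$ free for that side. Thus a side that has a free diagonal always keeps one.

First treat the turns $C$ that were given a diagonal and at which exactly one side $X$ is extended. That diagonal is free for $X$ by ($\beta$), and it has an end on the far rung of $X$ at $C$. Insert the tail with this far rung as $r$. Every cell of the extension then receives a diagonal of its own.

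Insert each remaining nonempty tail into any diagonal free for its side $W$. We must check that such a diagonal exists. This is clear if $W$ has a plain cell, so suppose $W$ is stiff.

By (E1), the two sides cannot both be extended at the turn $C$ in question. So $C$ has type II or III. The side $W$ cannot play the role of $X$ there: in type II that side is not extended, by (E1), and in type III it has a plain cell. Hence $W$ plays the role of $Y$, and it is pointed at across $C$.

Let $C'$ be the other turn of $W$. By (c), $W$ is not pointed at across $C'$. If $W$ itself points across $C'$, then $C'$ is not tight, by (b). The neighbour of $C'$ in the stiff U-side $W$ is branched, so $C'$ then has type I. Thus $C'$ is unmarked or of type I. In both cases it was given a diagonal, which is free for $W$ by ($\alpha$).

In these remaining insertions, every extension cell again receives a diagonal of its own. The only possible exception is the first cell of an extension whose tail omits the far rung. By our choice of names in type III, this happens only when both sides are extended at $C$, and then (E2) applies.

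Let $P'$ be the union of the blocks of the sides. The diagonals of branched cells have never been changed. So our system has the following property.

> $(**)$ It is a system of $P'$ covering $V(P')$, and it contains a diagonal of every cell of $P'$ that has a neighbour in $P\setminus P'$.

**Step 5: the remaining cells.** Suppose $E\in P'$ has a neighbour outside $P'$, and let $L$ be the block containing both. Since $Q$ is the only cycle, $L$ meets $P'$ only in $E$. Number the rungs of $L$ by $0,\dots,m$, and name the rails so that the diagonal of $E$ is $j\to j+1$. The other rungs of $L$ are fresh. By Lemma 3(i), we may replace this diagonal by

$$j\to j-1\to\dots\to0\to m\to m-1\to\dots\to j+1 .$$

Each new cell receives a diagonal of its own, and $E$ now has no neighbour outside $P'\cup L$. So $(**)$ holds for $P'\cup L$. Repeating this step gives a system covering $V$. This completes the proof of Theorem A. ∎

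Under an unmixedness hypothesis, thinness need not be assumed.

**Corollary.** *Let $P$ be a pinch-free polyomino with at least one hole, and suppose $I_P$ is unmixed, for example prime. Then $P$ is of Kőnig type if and only if it is thin, has exactly one hole, and has a good pointing.*

*Proof.* Here $\operatorname{ht}I_P=n$ by Lemma 2. By (1), the Kőnig property forces $2n\le|V|=2n+2-2h-q$, so $h=1$ and $q=0$. Now apply Theorem A(2). ∎

## References

[CNV] C. Cisto, F. Navarra, D. Veer, *Polyocollection ideals and primary decomposition of polyomino ideals*, J. Algebra 641 (2024), 498–529.

[DN1] R. Dinu, F. Navarra, *Non-simple polyominoes of Kőnig type and their canonical module*, J. Algebra 673 (2025), 351–384; arXiv:2210.12665.

[DN2] R. Dinu, F. Navarra, *The complete intersection property for binomial ideals of collections of cells*, arXiv:2603.22132.

[HH] J. Herzog, T. Hibi, *Finite distributive lattices, polyominoes and ideals of König type*, arXiv:2202.09643.

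[HHM1] J. Herzog, T. Hibi, S. Moradi, *Graded ideals of König type*, Trans. Amer. Math. Soc. 375 (2022).

[HHM2] J. Herzog, T. Hibi, S. Moradi, *Binomial ideals attached to finite collections of cells*, Comm. Algebra 52 (2024), 4666–4670.

[KKV] M. Koley, N. Kotal, D. Veer, *Polyominoes and Knutson ideals*, arXiv:2411.16364.

[NQ] F. Navarra, A. A. Qureshi, *Recent advances in the theory of polyomino ideals*, arXiv:2511.22778.

[Q] A. A. Qureshi, *Ideals generated by 2-minors, collections of cells and stack polyominoes*, J. Algebra 357 (2012), 279–303.

[WG] H. Wang, J. Guo, *A class of polyocollection ideals with quadratic Gröbner bases*, arXiv:2607.22108.
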